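\documentclass[12pt]{iopart}

\newcommand{\ecut}{\epsilon_{\mathrm{cut}}}
\newcommand{\tinit}{t_{\mathrm{init}}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}
\paper[Growth of a Bose-Einstein condensate without the ergodic approximation]
{Growth of a Bose-Einstein condensate:\\
Evaporation under gravity without the ergodic approximation}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the problem of slow evaporative cooling of a Bose gas in a magnetic
trap with gravitational sag, without assuming that the energetic atoms are
ergodic or that they escape before colliding again. The evaporation rate is an
explicit integral over the column density of the cloud. It is asymptotically
exact at large trap depth $\eta=\ecut/k_BT$, for all ratios of the trap
frequencies and all collisional opacities, with or without a condensate. The
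ergodic growth model of Davis and Gardiner is too slow in this limit by a
factor of at least order $\eta$. We obtain the initiation time and the growth
curve in closed form, a bound on the growth rate that is independent of the
scattering length, and an exact expression for the trapped fraction that was
previously found by Monte Carlo simulation.
\end{abstract}

\section{Introduction}

The speed at which a Bose-Einstein condensate forms depends both on the
collisions that feed it and on the evaporation that drives the vapour through
the transition. Quantum kinetic theory gave a quantitative account of the
first process \cite{BosGro1}. After the observation of growth following a
sudden quench \cite{MIT_growth}, the dynamics of the vapour were added by
means of an ergodic quantum Boltzmann equation \cite{QKVII,Bijlsma}.

K\"{o}hl \etal \cite{koehl} then studied growth under continuous rf
evaporation. In their trap gravity pulls the cloud off the centre of the
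cooling surface, so that the fate of an atom depends on its orbit as well as
its energy. Davis and Gardiner \cite{DG} modelled this by inserting into the
ergodic equation the fraction $\beta(\epsilon)$ of trapped orbits, which they
computed by Monte Carlo simulation. Their numerical curves matched all but the
slowest run. They identified two assumptions: that a newly created energetic
atom is spread uniformly over its energy shell, and that the non-ergodic
population above the trap depth is unimportant. A third is implicit, namely
that an atom on an escaping orbit does not collide on its way out.

The same model was later applied to a more elongated trap \cite{hugbart}.
Non-ergodic cooling has been simulated for particular configurations
\cite{wu,markle}; see \cite{review} for a review. The analytic theories known
to us have a narrower scope. Those for the classical gas \cite{LRW} and the
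Bose gas \cite{yamashita} are ergodic. The theory of one-dimensional
evaporation of Surkov \etal \cite{surkov} and Pinkse \etal \cite{pinkse},
which is the closest to ours, is non-ergodic but treats a classical gas that
is transparent to escaping atoms. Collisions on the way out have been included
through empirical interpolation factors \cite{ma,comparat}.

Here we remove all three assumptions in the regime of slow cooling. The idea
is that of Kirchhoff's law of radiation: the cloud emits atoms along an orbit
to the extent that it would absorb atoms sent in along it. Similar reasoning
underlies strong-collision theories of reaction rates \cite{skinner,hanggi},
where it is postulated that one collision thermalizes a particle. We derive
the corresponding property from the Bose collision integrals, and evaluate the
emission for the sagged trap.

Section \ref{model} sets out the model, the geometry of the sag and the
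collision rates. In section \ref{results} we derive the evaporation rate,
compare it with the ergodic model, and obtain the growth curves. We conclude
in section \ref{conclusion}.

\section{\label{model} Theoretical model}

We start from the semiclassical quantum Boltzmann equation for the
noncondensed atoms \cite{ZNG,JZ}, with cross section $\sigma=8\pi a^2$.
Single-particle energies and the chemical potential $\mu$ are measured in
units of $k_BT$. With $v_T=(2k_BT/m)^{1/2}$, an atom at position $\mathbf r$
relative to the centre of the cloud and with velocity $\mathbf v$ has the
coordinates $q_i=\omega_ir_i/v_T$ and $p_i=v_i/v_T$. The $z$ axis points
downwards. The trap depth is $\ecut$, and $\eta=\ecut/k_BT$ refers to the
current temperature. Our assumptions are as follows.
\begin{itemize}
\item[(i)] As in \cite{DG}, the condensate has the Thomas-Fermi density
$n_c\propto(\mu-q^2)_+$, and the excitations are particles moving in its mean
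field, with energy
\begin{equation}
H=p^2+q^2+2(\mu-q^2)_+ .
\end{equation}
Here $x_+=\max(x,0)$, and there is no condensate if $\mu\le0$.
\item[(ii)] The cooling is slow. The states with $H<3\eta/4$, which we call
the \emph{bulk}, have the Bose-Einstein occupation. The remaining states form
the \emph{tail}. Their occupation $f(\bq,\bp)$ is steady, but its form is not
prescribed.
\item[(iii)] The tail is dilute. We neglect Bose enhancement of scattering
into it, and collisions with two tail atoms in the initial or the final state.
\item[(iv)] An atom is removed when it reaches the cooling surface, and not
before.
\end{itemize}

Let $w(\bp\to\bp')$ be the local rate at which a tail atom is replaced by
another tail atom in a collision. Let $\gamma$ be the rate of its collisions
in which both products belong to the bulk. The total collision rate is
$\nu=\gamma+\int d^3p'\,w(\bp\to\bp')$. The equilibrium occupation of the tail
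is $f_0=e^{\mu-H}$. Since $f/(1+f)=e^{\mu-H}$ in the bulk, energy conservation
gives the detailed balance relation
\begin{equation}
f_0(\bp)\,w(\bp\to\bp')=f_0(\bp')\,w(\bp'\to\bp),
\label{eqn:db}
\end{equation}
and shows that the bulk feeds a tail state at the rate $\gamma f_0$. The
depletion $\psi=1-f/f_0$ therefore obeys, along each orbit,
\begin{equation}
\frac{d\psi}{dt}=-\nu\psi+S,\qquad
S=\int d^3p'\,w(\bp\to\bp')\,\psi(\bq,\bp'),
\label{eqn:tail}
\end{equation}
with $\psi=1$ where an orbit enters through the cooling surface. Iteration
from $f=0$ gives an increasing sequence bounded by $f_0$, and hence a steady
solution with $0\le\psi\le1$. Our results hold for every such solution.

Let $J$ be the number of atoms evaporated per unit time, and $k_BT\,P$ the
power they carry. Integrating (\ref{eqn:tail}) against $f_0$ and using
(\ref{eqn:db}) gives
\begin{equation}
J=\int d\Gamma\,\gamma f_0\psi,\qquad
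d\Gamma=\left(\frac{k_BT}{\hbar\bar\omega}\right)^3\frac{d^3q\,d^3p}{\pi^3},
\label{eqn:balance}
\end{equation}
where $\bar\omega=(\omega_x\omega_y\omega_z)^{1/3}$. The natural unit of $J$
is
\begin{equation}
J_0=\frac{\omega_z}{2\pi}\left(\frac{k_BT}{\hbar\bar\omega}\right)^3
e^{\mu-\eta}.
\end{equation}

\subsection{Experimental summary}

The experiment of \cite{koehl,DG} used $^{87}$Rb in a trap with
$\omega_x=\omega_z=2\pi\times110$ Hz and $\omega_y=2\pi\times14$ Hz. Each run
started from $4.2\times10^6$ atoms at 640 nK. The centre of the cloud was
resonant at 1955 kHz, and the slowest run analysed in \cite{DG} used 2090 kHz.
The collision time was about 7 ms, which is shorter than even the radial
period of 9 ms.

\subsection{Gravitational sag of the cloud}

In our coordinates the cooling surface is a sphere centred above the cloud,
\begin{equation}
q_\perp^2+(q_z+b)^2=R^2,\qquad b^2=\frac{mg^2}{2\omega_z^2k_BT},
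\qquad R-b=\sqrt\eta,
\label{eqn:sphere}
\end{equation}
where $\bq_\perp=(q_x,q_y)$. The rf detuning from resonance at the centre of
the cloud is $(R^2-b^2)k_BT/h$. We measure the sag by
\begin{equation}
\alpha=b/R,\qquad 0<\alpha<1,
\end{equation}
which does not depend on temperature. In the experiment $b^2k_BT/h=21.9$ kHz.
At 2090 kHz this gives $\alpha=0.374$ and $\ecut/k_B=2.95$ $\mu$K.

Throughout, the limit $\eta\to\infty$ is taken at fixed $\alpha$ for a fixed
cloud. Thus both the depth and the sag energy become large compared with
$k_BT$.

\subsubsection{The trapped fraction}

We first find $\beta(\epsilon)$ at arbitrary depth. As in \cite{DG}, this is
the fraction of the non-interacting energy shell whose orbits never cross the
cooling surface. Write $\epsilon_i=q_i^2+p_i^2$. By (\ref{eqn:sphere}),
crossing requires
\begin{equation}
\epsilon+2b\sqrt{\epsilon_z}\ge\eta+2b\sqrt\eta .
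\end{equation}
Since $\sqrt{\epsilon_z}\le\sqrt\eta+(\epsilon_z-\eta)/2\sqrt\eta$, this
implies $\epsilon_x+\epsilon_y\le(\epsilon-\eta)/\alpha$. The three energies
are uniformly distributed on a simplex, so for any trap frequencies
\begin{equation}
1-\beta(\epsilon)\le\frac{(\epsilon-\eta)_+^2}{\alpha^2\epsilon^2}.
\label{eqn:betabound}
\end{equation}

For the exact value, take $\omega_x=\omega_z$ as in the experiment, and treat
$\omega_y$ as incommensurate with them. (The related problem of a guide
without sag, where angular momentum decides the escape, was solved in
\cite{lahaye}.) Put $X=q_x$, $Z=q_z+b$ and $\rho^2=X^2+Z^2$. The radial orbit
is an ellipse, and we label it by the point at which $\rho$ is largest. There
the momentum is tangential, $(p_x,p_z)=\lambda(Z,-X)$.

After a phase $\phi=\omega_zt$, and with $A=1-\cos\phi$ and $B=\sin\phi$,
\begin{equation}
\rho^2-\rho(\phi)^2=b(Z-b)A^2+2b\lambda XAB+MB^2,
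\label{eqn:form}
\end{equation}
where $M=(1-\lambda^2)\rho^2-bZ$ and we have used $2A=A^2+B^2$. The
determinant of this quadratic form factorizes as
$b[(1-\lambda^2)Z-b][X^2+Z(Z-b)]$. The ratio $A/B$ takes all values, so the
point is the strict global maximum exactly when
\begin{equation}
|\lambda|<1,\qquad Z>Z_0\equiv b/(1-\lambda^2).
\end{equation}
Equation (\ref{eqn:form}) also shows that the radial momentum changes at the
rate $-M/\rho$ per unit phase. As the tangential momentum is $\lambda\rho$,
these ellipses fill a phase-space volume $2\pi M\,dX\,dZ\,d\lambda$.

On the energy shell the radial phase point is uniform in the ball
$\epsilon_x+\epsilon_z<\epsilon$, which has volume $\pi^2\epsilon^2/2$. The
atom is lost if $\rho^2+\epsilon_y>R^2$. At fixed $\lambda$ these two
conditions define discs $m_j\rho^2-2bZ<e_j$, with
\begin{equation}
m_1=1+\lambda^2,\quad e_1=\epsilon-b^2,\qquad
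m_2=\lambda^2,\quad e_2=e_1-R^2 .
\end{equation}
The second is the more restrictive for $Z<Z_*=(m_1R^2-e_1)/2b$, and the first
for $Z>Z_*$. Setting $Z_1=\max(Z_0,Z_*)$ we obtain
\begin{equation}
\beta(\epsilon)=1-\frac{8}{\pi\epsilon^2}\int_0^1d\lambda\,
[G_2(Z_0)-G_2(Z_1)+G_1(Z_1)],
\label{eqn:beta}
\end{equation}
where $G_j(\ell)$ is the integral of $M$ over the part of disc $j$ with
$Z>\ell$. The moments of a circular segment give
\begin{eqnarray}
G_j(\ell)&=&(1-\lambda^2)r^4\left[\frac\theta2
-\frac{\sin\theta\cos\theta\,(1+2\cos^2\theta)}{6}\right]\nonumber\\
&&+\frac23[2(1-\lambda^2)c-b]\,r^3\sin^3\theta\nonumber\\
&&+c[(1-\lambda^2)c-b]\,r^2(\theta-\sin\theta\cos\theta).
\end{eqnarray}
Here $c=b/m_j$, $r^2=c^2+e_j/m_j$, and $\theta\in[0,\pi]$ has cosine
$(\ell-c)/r$, restricted to $[-1,1]$. If $r^2\le0$ then $G_j=0$. The Monte
Carlo calculation of \cite{DG} is thus replaced by a single integral of
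elementary functions.

\subsubsection{Effusion through the cooling surface}

If the tail were full, the outward current through an element $d\Sigma$ of the
sphere with unit normal $\hat{\mathbf n}$ would be
\begin{equation}
d\Phi=\left(\frac{k_BT}{\hbar\bar\omega}\right)^3\frac{f_0}{\pi^3}
\Big(\sum_i\omega_i\hat n_ip_i\Big)_+d\Sigma\,d^3p .
\end{equation}
The actual currents are $J=\int(1-\psi)\,d\Phi$ and
$P=\int H(1-\psi)\,d\Phi$.

The momentum integral in $d\Phi$ equals
$(\pi/2)(\sum_i\omega_i^2\hat n_i^2)^{1/2}$, and the mean of $p^2$ is 2. At a
polar angle $\vartheta$ from the lowest point, $q^2=\eta+\chi$ with
$\chi=2bR(1-\cos\vartheta)$, and a ring has area $(\pi/\alpha)\,d\chi$.
Extending the $\chi$ integral to infinity gives, at every depth,
\begin{equation}
J\le J_{\max}\equiv\frac{\max_i\omega_i}{\omega_z}\,\frac{J_0}{\alpha},
\qquad P\le(\eta+3)J_{\max}.
\label{eqn:ceiling}
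\end{equation}

For large $\eta$ we label an outgoing state by $\bq_\perp$, $\bp_\perp$ and
$u=p_z^2$. Then $\chi\to\alpha q_\perp^2$, and $d\Phi/J_0$ tends pointwise to
\begin{equation}
d\mathcal M=\pi^{-2}e^{-\mathcal E}\,d^2q_\perp\,d^2p_\perp\,du,\qquad
\mathcal E=\alpha q_\perp^2+p_\perp^2+u,\quad u>0 .
\label{eqn:measure}
\end{equation}
The total weight also converges, to $\int d\mathcal M=1/\alpha$. By
Scheff\'e's lemma the convergence therefore holds in $L^1$. The excess energy
$H-\eta=\chi+p^2$ tends to $\mathcal E$, and its second moment stays bounded.

\subsection{\label{collisions} Collisions of a fast atom}

Let a tail atom have kinetic energy $k_1$ and its partner $k_2$, and let the
products have $k_3\ge k_4$. The bulk occupations are
$f_i=(e^{k_i+\Delta}-1)^{-1}$ with $\Delta=|q^2-\mu|$. By assumption (iii),
states 2 and 4 lie in the bulk, and $f_3$ is replaced by zero if state 3 does
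not.

The bulk is locally isotropic, so the angular integrals in the collision terms
(equations (6) and (7) of \cite{JZ}) take their standard form. In units of
$2\sigma v_T/\sqrt{k_1}$ the contributions to $\nu$ are
\begin{eqnarray}
\fl n_T\min(\sqrt{k_2},\sqrt{k_4})f_2(1+f_3)(1+f_4)\,dk_2\,dk_4,
&\quad& k_3=k_1+k_2-k_4,\label{eqn:c1}\\
\fl n_c(1+f_3)(1+f_4)\,dk_4,
&& k_3=k_1-\Delta-k_4,\label{eqn:c2}\\
\fl n_cf_2\,dk_2,
&& k_3=k_1+k_2+\Delta.\label{eqn:c3}
\end{eqnarray}
Here $n_T\sqrt k\,f\,dk$ is the density of thermal atoms in the range $dk$.
The three lines describe a thermal partner, a condensate partner, and a
thermal partner that is knocked into the condensate. Momentum conservation
requires $4k_3k_4\ge\Delta^2$ in (\ref{eqn:c2}) and $4k_1k_2\ge\Delta^2$ in
(\ref{eqn:c3}).

Let $n(\bq)$ be the total equilibrium density, including the condensate, and
put $\nu_0=\sigma nv_T\sqrt{k_1}$. We need three estimates for large $\eta$.
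In them $Q$ and $L$ are fixed, and the positive constants $C$ are independent
of $\eta$.
\begin{itemize}
\item[(a)] For $k_1\ge1$ we have $\nu\le\nu_0+Ce^{-q^2}/\sqrt{k_1}$. Moreover
$\nu/\nu_0\to1$ uniformly for $q\le Q$ and $\eta\le H\le\eta+L$.
\item[(b)] For a tail atom with $q\le Q$, collisions that leave a product with
energy at least $H-L$ have a total rate of at most $C_{Q,L}/\sqrt\eta$.
\item[(c)] For a tail atom with $q\le Q$ and $H\le\eta$ we have
$\gamma\ge\sqrt\eta/C_Q$.
\end{itemize}

To prove these, note that $f_3\le f_4$, and that $f_3$ is bounded because
$k_3+\Delta\ge k_1/2$. Hence $(1+f_3)(1+f_4)-1\le Cf_4$. Using
$\min(\sqrt{k_2},\sqrt{k_4})\le(k_2k_4)^{1/4}$, the Bose enhancement terms and
the process (\ref{eqn:c3}) together contribute at most
\begin{equation}
\frac{C}{\sqrt{k_1}}\left[
\left(\int_0^\infty\frac{k^{1/4}\,dk}{e^{k+\Delta}-1}\right)^2
+n_c\,|\ln(1-e^{-\Delta})|\right]
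\le\frac{C'e^{-q^2}}{\sqrt{k_1}} .
\label{eqn:bose}
\end{equation}
The logarithm is harmless since $n_c\propto\Delta$ inside the condensate.

Now drop the Bose enhancement. Without the restriction to the bulk, the $k_4$
integral in (\ref{eqn:c1}) is $\sqrt{k_2}\,(k_1/2+k_2/6)$, and (\ref{eqn:c2})
gives the rate $\sigma n_cv_T(k_1-2\Delta)_+^{1/2}$. This proves the
inequality in (a). In the stated range the restriction to the bulk affects
only partners with $k_2>\eta/4$. These are exponentially rare, which gives the
limit in (a).

For (b), the collisions in question have $k_4\le k_2+L$ in (\ref{eqn:c1}) and
$k_4\le L$ in (\ref{eqn:c2}). The integrals are then bounded independently of
$\eta$, and $k_1\ge\eta/2$. For (c), keep only the part of (\ref{eqn:c1}) with
$k_2\le1$ and $\eta/4+1<k_4<\eta/3$. Both products are then in the bulk, and
the rate is of order $\eta/\sqrt{k_1}\ge\sqrt\eta$.

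\subsection{Validity of the model}

The collisions omitted in (iii) have a total energy above $3\eta/2$. Their
rate is at most $e^{-3\eta/2}$ times a power of $\eta$, which is negligible
beside $J_0$. Assumption (ii) is the usual quasi-static hypothesis, and we do
not derive it. It is self-consistent, because the cooling time found below
grows as $e^\eta/\eta^2$ while the collision time stays fixed. It excludes
rapid quenches and the critical dynamics of the phase.

\section{\label{results} Results}

\subsection{The evaporation rate}

The cloud enters the result only through its vertical collisional thickness
\begin{equation}
D(\bq_\perp)=\sigma\int n\,dz
=\frac{\sigma v_T}{\omega_z}\int n(\bq)\,dq_z .
\end{equation}
For an outgoing state $(\bq_\perp,\bp_\perp,u)$, let $\xi(j)$ be the
transverse position $j$ vertical periods earlier in the harmonic trap,
\begin{equation}
\xi_i(j)=q_i\cos\frac{2\pi j\omega_i}{\omega_z}
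-p_i\sin\frac{2\pi j\omega_i}{\omega_z},\qquad i=x,y.
\end{equation}
Put $s_j=|\xi(j)|^2$, and define
\begin{eqnarray}
K&=&\min\{j=1,2,\ldots:\ (1-\alpha)(s_0-s_j)<u\},\label{eqn:K}\\
\tau&=&\sum_{j=1}^{K}\left[D\big(\xi(j-3/4)\big)
+D\big(\xi(j-1/4)\big)\right].\label{eqn:tau}
\end{eqnarray}
The integer $K$ is finite, because a rotation of a torus returns arbitrarily
close to its starting point.

Our main result is the following. \emph{For any trap frequencies, any
$0<\alpha<1$, any $a>0$ and any $\mu$, as $\eta\to\infty$}
\begin{eqnarray}
\frac{J}{J_0}\to F&\equiv&\int(1-e^{-\tau})\,d\mathcal M,\label{eqn:main}\\
\frac PJ-\eta\to\kappa&\equiv&\frac1F\int\mathcal E\,(1-e^{-\tau})\,
d\mathcal M .\label{eqn:kappa}
\end{eqnarray}

To prove it, follow an outgoing orbit backwards to its previous crossing of
the cooling surface. Let $\tau_\eta=\int\nu\,dt$ over this segment.
Integrating (\ref{eqn:tail}) gives, at the exit,
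\begin{equation}
1-\psi=1-e^{-\tau_\eta}-\mathcal R,\qquad
0\le\mathcal R\le\min\Big(1,\int S\,dt\Big).
\label{eqn:exit}
\end{equation}
The term $\mathcal R$ is the depletion that is scattered back out of the
cloud. We show first that $\tau_\eta\to\tau$, and then that $\mathcal R$ is
negligible.

\subsubsection{The escaping orbits}

Fix $(\bq_\perp,\bp_\perp,u)$. The transverse amplitudes are of order one,
while the vertical energy is
\begin{equation}
\epsilon_z=\eta+\chi-s_0+u=\eta+\delta+o(1),\qquad
\delta=u-(1-\alpha)s_0 .
\end{equation}
A passage through the condensate takes a time $O(\eta^{-1/2})$, during which
the mean-field force is bounded. It therefore changes the transverse motion
and the vertical phase by $o(1)$. By conservation of $H$ it also changes
$\epsilon_z$ by $o(1)$. Over any fixed number of periods the orbit is thus
harmonic in the limit.

The orbit can meet the sphere only within a time $O(\eta^{-1/2})$ of a lower
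turning point. At the turning point $j$ periods before the exit,
\begin{equation}
q_\perp^2+(q_z+b)^2-R^2=s_j+\frac{\delta}{1-\alpha}+o(1).
\end{equation}
The limit is positive exactly when the inequality in (\ref{eqn:K}) holds.
Apart from the null set on which equality occurs for some $j$, the segment
therefore lasts $K$ periods once $\eta$ is large. It crosses the plane $q_z=0$
a total of $2K$ times, at points that tend to those in (\ref{eqn:tau}).

Collisions occur only where there are bulk atoms. There $k_1\ge\eta/4$, the
velocity is asymptotically vertical, and
$\nu_0\,dt=[1+o(1)]\,\sigma n\,|dz|$. The density is continuous and satisfies
$n\le Ce^{-q^2}$. Estimate (a) and dominated convergence then give
$\tau_\eta\to\tau$. They also show that the part of $\tau_\eta$ collected at
$q>Q$ is at most $CKe^{-Q^2/2}$ in the limit.

\subsubsection{Scattering back out of the cloud}

We split $\int S\,dt$ into three parts. The part $\mathcal R_1$ comes from
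$q>Q$. Since $S\le\nu$, it is at most $CKe^{-Q^2/2}$ in the limit.

The part $\mathcal R_2$ comes from $q\le Q$ and from states $\bp'$ with energy
$H'\ge\eta$. By (b) and $\psi\le1$ the integrand is $O(\eta^{-1/2})$. The time
spent at $q\le Q$ is also $O(\eta^{-1/2})$, so $\mathcal R_2\to0$.

The part $\mathcal R_3$ comes from $q\le Q$ and $H'<\eta$, and we bound it on
average. Different segments are disjoint and lie in $H\ge\eta$, and by
Liouville's theorem $d\Phi\,dt=f_0\,d\Gamma$. Using (\ref{eqn:db}),
\begin{eqnarray}
\int\mathcal R_3\,d\Phi&\le&\int_{q\le Q,\,H'<\eta}d\Gamma'\,
f_0(\bp')\,\psi(\bp')\int_{H\ge\eta}d^3p\,w(\bp'\to\bp)\nonumber\\
&\le&\frac{C_Q}{\eta}\int d\Gamma\,\gamma f_0\psi
=\frac{C_Q}{\eta}J\le\frac{C_Q}{\eta}J_{\max}.
\end{eqnarray}
The second line uses (b) with $L=0$ together with (c), and then
(\ref{eqn:balance}) and (\ref{eqn:ceiling}).

Since $\mathcal R\le1$ and $d\Phi/J_0\to d\mathcal M$ in $L^1$, the three
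bounds give
\begin{equation}
\limsup_{\eta\to\infty}\frac1{J_0}\int\mathcal R\,d\Phi
\le\int\min(1,CKe^{-Q^2/2})\,d\mathcal M .
\end{equation}
The right-hand side vanishes as $Q\to\infty$, because $K$ is finite. With
(\ref{eqn:exit}) this proves (\ref{eqn:main}). The same limits hold with the
weight $H-\eta$, since its second moment is bounded, and this proves
(\ref{eqn:kappa}). The argument is unchanged if $T$ and $\mu$ vary with $\eta$
and converge, so the limits are locally uniform in the state of the cloud.

\subsection{Consequences for the ergodic model}

We now apply assumptions (i)--(iii) to the model of \cite{DG}. Its evaporation
rate $J_{\mathrm{erg}}$ is the collisional gain at each energy, weighted by
$1-\beta(\epsilon)$. As $f\le f_0$, this gain is at most its equilibrium value
$\int d\Gamma\,\delta(H-\epsilon)f_0\nu$. The momentum integral supplies a
factor $2\pi\sqrt{k_1}$, and $k_1\le\epsilon$. By (a) the gain is therefore at
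most
\begin{equation}
J_0\,e^{\eta-\epsilon}(4\bar D\epsilon+C),\qquad
\bar D=\frac1\pi\int D\,d^2q_\perp .
\end{equation}
Multiplying by (\ref{eqn:betabound}) and integrating over $\epsilon$ gives
\begin{equation}
\frac{J_{\mathrm{erg}}}{J_0}\le\frac{8\bar D}{\alpha^2\eta}+O(\eta^{-2}).
\label{eqn:erg}
\end{equation}
The true ratio tends to $F>0$. The ergodic model thus has the wrong power of
$\eta$, even when the exact $\beta$ is used.

The fault lies in the first assumption of \cite{DG}. To escape, an atom near
threshold must have a transverse energy of order $k_BT$. On the full energy
shell this has a probability of order $\eta^{-2}$. However, fast atoms are
created inside the cloud, where their transverse potential energy is already
this small. Only their direction must be right, and this has a probability of
order $\eta^{-1}$.

The second assumption, left open in \cite{DG}, holds in the following sense.
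The bound on $\mathcal R_2$ used only $0\le\psi\le1$. Collisions of atoms that
are already above $\ecut$ therefore supply a vanishing part of the current,
however these atoms are distributed.

The third assumption fails unless $\tau\ll1$. At given $T$ and $\mu\le0$ the
ergodic rate is proportional to $\sigma$, so for large $\sigma$ it violates
the bound (\ref{eqn:ceiling}). This error has the opposite sign to the first,
and at moderate depth the two can partly cancel. Equation (\ref{eqn:erg}) does
not conflict with the agreement with experiment found in \cite{DG}.

\subsection{Trends with opacity and trap shape}

For an opaque cloud $\tau\to\infty$, so $F=1/\alpha$ and $\kappa=3$. The rate
is then set by the vertical trap frequency and is independent of $\sigma$.

For a long horizontal cigar we put $\omega_x=\omega_z$ and let
$\omega_y/\omega_z\to0$ in (\ref{eqn:main}). Then $K=1$ and
$\tau=2D(p_x,q_y)$. Integrating over $q_x$, $p_y$ and $u$ gives, at any
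opacity,
\begin{equation}
F=\frac1{\pi\sqrt\alpha}\int dx\,dy\,e^{-x^2-\alpha y^2}
\left[1-e^{-2D(x,y)}\right].
\label{eqn:cigar}
\end{equation}
In an isotropic trap $K=1$ again, and $\tau=2D(\bp_\perp)$. For a classical
gas, with $D=D_0e^{-q_\perp^2}$, the whole crossover from the transparent to
the opaque regime is
\begin{equation}
F=\frac1\alpha\left[1-\frac{1-e^{-2D_0}}{2D_0}\right].
\end{equation}

For a transparent cloud $F$ approaches
$F_{\mathrm{tr}}=\int\tau\,d\mathcal M$, which is always an upper bound. We
evaluate it by Kac's return-time argument \cite{kac}. In terms of $\delta$ the
weight in (\ref{eqn:measure}) is $\exp(-q_\perp^2-p_\perp^2-\delta)$. It is
invariant under a step of one vertical period at fixed $\delta$, and $K$ is
the first return time to the set $\delta+(1-\alpha)s_0>0$. The first $K$ steps
from this set cover the region $\delta+(1-\alpha)s_*>0$ exactly once, where
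$s_*=\sup_js_j$. Integrating over $\delta$,
\begin{equation}
\fl F_{\mathrm{tr}}=\int\frac{d^2q_\perp\,d^2p_\perp}{\pi^2}\,
e^{-q_\perp^2-p_\perp^2+(1-\alpha)s_*}
\left[D\big(\xi(1/4)\big)+D\big(\xi(3/4)\big)\right].
\end{equation}
If the three frequencies are rationally independent, then
$s_*=q_\perp^2+p_\perp^2$. If $\omega_x=\omega_z$ and $\omega_y/\omega_z$ is
irrational, then $s_*=q_\perp^2+p_y^2$. Hence
\begin{equation}
F_{\mathrm{tr}}=\frac{2}{\pi\alpha}\int dx\,dy\,
e^{-\alpha_xx^2-\alpha y^2}D(x,y),
\label{eqn:thin}
\end{equation}
with $\alpha_x=\alpha$ in the first case and $\alpha_x=1$ in the second.

This allows a check. A classical gas of $N$ atoms with mean speed $\bar v$ has
$D_0=\pi n(0)\sigma\bar v/2\omega_z$, so for independent frequencies
\begin{equation}
J=\frac{Nn(0)\sigma\bar v\,e^{-\eta}}{2\alpha(1+\alpha)} .
\end{equation}
This is smaller than the large-$\eta$ rate of three-dimensional evaporation
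\cite{LRW} by the factor $2\alpha(1+\alpha)\eta$. For a flat surface,
$\alpha\to1$, we recover the known factor $4\eta$ of one-dimensional
evaporation \cite{surkov}.

For $\alpha_x=1$, equation (\ref{eqn:thin}) exceeds the small-$D$ limit of
(\ref{eqn:cigar}) by $\alpha^{-1/2}$. It therefore matters whether a fast atom
completes an axial oscillation between collisions. A trapped fraction defined
at infinite time cannot describe this dependence.

\subsection{Initiation time and growth curve}

Let $E(N,T)$ and $N_0(N,T)$ be the equilibrium energy and condensate number,
and let $C_N=(\partial E/\partial T)_N$. By (\ref{eqn:main}) and
(\ref{eqn:kappa}), the kinetic problem reduces at large $\eta$ to
\begin{equation}
\frac{dN}{dt}=-FJ_0,\qquad \frac{dE}{dN}=\ecut+\kappa k_BT .
\label{eqn:odes}
\end{equation}
The second equation fixes the path of the cloud in the $(N,T)$ plane, and in
particular the depth $\eta_c$ at which it reaches the transition.

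Take a constant rf frequency. Since $\partial E/\partial N$ is of order
$k_BT$, we have $C_N\,dT/dt=-\ecut FJ_0$ to leading order. Equivalently,
\begin{equation}
\frac{dt}{d\eta}=t_*\equiv\frac{C_N}{k_B\eta^2FJ_0}.
\end{equation}
The time $t_*$ is $e^\eta$ multiplied by a factor that is continuous on either
side of the transition. A change of order one in $\eta$ alters $T$ and $N$ by
a relative amount $O(1/\eta)$. To leading order the integral of $t_*$ is
therefore the difference of its end values. Starting at a fixed ratio
$T/T_c>1$, we find
\begin{equation}
\tinit=t_*(T_c^+),\qquad t-\tinit=t_*(T)-t_*(T_c^-)\quad(T<T_c),
\label{eqn:param}
\end{equation}
with relative errors that vanish as $\eta\to\infty$. Together with $N_0(N,T)$
this is the whole growth curve in parametric form.

The curve becomes explicit when the mean field is negligible in the
thermodynamics. In units of $k_B(k_BT_c/\hbar\bar\omega)^3$, the heat capacity
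is $12\zeta(4)=12.99$ just below the transition, and
$12\zeta(4)-9\zeta(3)^2/\zeta(2)=5.08$ just above it \cite{dalfovo}. To
leading order $N_0/N=3(\eta-\eta_c)/\eta_c$ while $\eta-\eta_c$ is of order
one. For $t-\tinit$ of order $\tinit$, equation (\ref{eqn:param}) then gives
\begin{eqnarray}
\tinit&=&5.08\,\frac{2\pi}{\omega_zF}\,\frac{e^{\eta_c}}{\eta_c^2},
\label{eqn:tinit}\\
\frac{N_0(t)}{N}&=&\frac3{\eta_c}\ln\left(1+\frac{t-\tinit}{t_g}\right),
\qquad t_g=t_*(T_c^-)=2.56\,\tinit .
\label{eqn:growth}
\end{eqnarray}
Here $F$ is evaluated for the critical cloud, which has
\begin{equation}
D=\frac{4ma^2(k_BT_c)^2}{\hbar^3\omega_z}
\sum_{l=1}^\infty\frac{e^{-lq_\perp^2}}{l^2}.
\label{eqn:Dc}
\end{equation}
The growth is logarithmic. The ratio $t_g/\tinit$ is independent of the sag,
the trap shape and the scattering length.

A slow drift of the field is easily included. Suppose that $\ecut$ falls at
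the rate $k_BT_c/t_d$, and write $t'=t-\tinit$ and $y=\eta_c(1-T/T_c)$. Then
$\eta=\eta_c+y-t'/t_d$ to leading order, so
$dy/dt'=e^{t'/t_d-y}/t_g$ with $t_g=t_*(T_c^-)$. The solution is
\begin{equation}
\frac{N_0(t)}N=\frac3{\eta_c}
\ln\left[1+\frac{t_d}{t_g}\left(e^{t'/t_d}-1\right)\right].
\end{equation}

Finally, there is a speed limit that does not require $\eta\to\infty$. With
ideal-gas thermodynamics, $N-N_0=\zeta(3)(k_BT/\hbar\bar\omega)^3$ and
$E=3\zeta(4)k_BT(k_BT/\hbar\bar\omega)^3$. An atom that leaves with energy $H$
thus adds $\zeta(3)H/4\zeta(4)-1$ atoms to the condensate. For
$\eta>4\zeta(4)/\zeta(3)\approx3.6$ this is positive for every escaping atom.
The calculation that gave (\ref{eqn:ceiling}) then yields
\begin{equation}
\frac{dN_0}{dt}=\frac{\zeta(3)}{4\zeta(4)}P-J
\le\left[\frac{\zeta(3)}{4\zeta(4)}(\eta+3)-1\right]J_{\max},
\label{eqn:limit}
\end{equation}
whatever the scattering length.

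\subsection{Comparison with experimental data}

Only the slowest runs of \cite{koehl} approach our regime, and we give an
order-of-magnitude estimate for the run at 2090 kHz. We use ideal-gas
thermodynamics, neglect the drift, and take $a=110a_0$ as in \cite{DG}.

The initial energy is $E/k_B=7.9\times10^6$ $\mu$K. With $\kappa\approx2.5$
and a mean temperature of 0.5 $\mu$K, each atom removes about 4.2 $\mu$K. The
cloud then reaches the transition, where $E=2.70Nk_BT_c$, at
$N\approx3.0\times10^6$ and $T_c\approx360$ nK. This gives $\eta_c\approx8.2$.

Equation (\ref{eqn:Dc}) now gives $D(0)\approx1.0$, so the cloud is far from
transparent. The cigar formula (\ref{eqn:cigar}) gives $F\approx0.95$, whereas
the transparent formula (\ref{eqn:thin}) would give about 2.4. With
$F\approx0.95$, equation (\ref{eqn:tinit}) predicts an initiation time of
about 3 s. The equality in (\ref{eqn:limit}) predicts an initial growth rate
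of about $1.4\times10^5$ s$^{-1}$.

The measured condensate first grew at $(4.4\pm0.8)\times10^4$ s$^{-1}$. Just
after 4 s this rate rose by a factor of eight \cite{koehl,DG}. Our estimates
have the right scale, but they are not a precision test. We have not bounded
the corrections to (\ref{eqn:main}) at $\eta\approx8$. The drift, the mean
field and the finite value of $\omega_y$ also matter, and the times depend
exponentially on $T_c$. We do not claim a better fit to these data than that
of \cite{DG}, and we do not explain the sudden change in the growth rate.

\section{\label{conclusion} Conclusions}

For a slowly cooled Bose gas in a deep trap with gravitational sag, the
evaporation rate is the effusive current through the cooling surface weighted
by the emissivity $1-e^{-\tau}$. This law follows from the quantum Boltzmann
equation with no ergodic or collisionless approximation for the escaping
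atoms. Bose statistics and the condensate enter the emissivity only through
the column density. The law contains classical one-dimensional evaporation as
a limiting case, and it shows that the ergodic model built on the trapped
fraction misses a power of $\eta$. It also reduces the growth of the
condensate to the closed forms (\ref{eqn:param})--(\ref{eqn:growth}).

These results concern slow cooling, and rapid quenches still require a
numerical treatment of the bulk. A direct test would be to measure the
evaporation rate at fixed depth while the scattering length is varied.
Equation (\ref{eqn:main}) predicts its approach to saturation from an image of
the cloud, with no adjustable parameter.

\end{document}
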